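\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\def\R{\mathbb{R}}
\def\bzero{\boldsymbol{0}}
\def\bB{\boldsymbol{B}}
\def\bD{\boldsymbol{D}}
\def\bff{\boldsymbol{f}}
\def\bg{\boldsymbol{g}}
\def\bG{\boldsymbol{G}}
\def\bH{\boldsymbol{H}}
\def\bM{\boldsymbol{M}}
\def\bN{\boldsymbol{N}}
\def\bu{\boldsymbol{u}}
\def\bU{\boldsymbol{U}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\bX{\boldsymbol{X}}
\def\bz{\boldsymbol{z}}
\def\bdelta{\boldsymbol{\delta}}
\def\btau{\boldsymbol{\tau}}
\def\bSigma{\boldsymbol{\Sigma}}
\def\Gold{\boldsymbol{G}_{\mathrm{old}}}
\def\Re{\mathfrak{Re}}
\def\We{\mathfrak{We}}
\def\div{\operatorname{div}}
\newcommand{\proof}{\noindent{\bf Proof~~}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

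\begin{document}

\begin{center}
{\Large\bf A short proof of local existence\\[0.1cm] for integral viscoelastic fluids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Chupin's local existence theorem for viscoelastic flows with an integral constitutive law. The deformation history is written as an explicit product, and the velocity is then obtained from the contraction principle. The same estimates give uniqueness of the strong solution and existence on a prescribed time interval for small data.
\end{abstract}

\section{Introduction}

This note concerns incompressible fluids whose elastic stress is a weighted average of their past deformations:
\begin{equation*}
\btau(t,\bx)=\frac{\omega}{\We}\int_0^{+\infty} m(s)\,\mathcal S\big(\bG(s,t,\bx)\big)\,\mathrm ds .
\end{equation*}
Here $\bG(s,t,\cdot)$ is the deformation gradient of age $s$ at time $t$. L.~Chupin~\cite{Chupin} proved that the Navier-Stokes equations coupled with this law have a local strong solution as soon as the memory $m$ is integrable and the strain measure $\mathcal S$ is of class $\mathcal C^1$. Our aim is to prove this theorem more simply, in the same spaces and for the same exponents.
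\par\noindent
Earlier results on integral laws, such as those of M.~Renardy and his collaborators~\cite{Renardy,RHN}, require more smoothness. The proof in~\cite{Chupin} follows the scheme developed for differential laws in~\cite{GS,FGO}. It applies Schauder's theorem to the triple formed by the velocity, the deformation and the stress. The deformation is controlled by regularizing the velocity, deriving $L^p$ energy inequalities for $\bG$, $\nabla\bG$ and $\partial_s\bG$, and passing to the limit. We know of no other proof in this generality: the theorem is quoted in~\cite{Chupin2}, and the scheme is used again in~\cite{Chupin3}.
\par\noindent
Two observations shorten the argument.
\par
$\bullet$ Along particle paths, the deformations of all ages obey the same linear ordinary differential equation. We solve it once, in the Banach algebra $W^{1,p}(\Omega)$. The whole history is then a product of two matrices, formula~\eqref{eq:formula}, from which its regularity can be read off. This replaces the regularization, the three $L^p$ inequalities and the passage to the limit.
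\par
$\bullet$ The velocity is now the only unknown. The resulting map preserves a ball in a strong norm and contracts it in the energy norm. No compactness of the set of histories is needed, and the contraction estimate also proves uniqueness.
\par\noindent
Both devices have precedents. The product formula is the classical composition rule for relative deformation gradients, which underlies the Lagrangian treatment of integral laws~\cite{Renardy,RHN}; see~\cite{Constantin} for a related method for differential laws. Contraction in a weaker norm was applied to viscoelastic models by O.~Kreml and M.~Pokorn\'y~\cite{KP} and by D.~Fang, M.~Hieber and R.~Zi~\cite{FHZ}. Our $L^2$ estimates for differences adapt those of the uniqueness proof in~\cite[Section~5]{Chupin}. The contribution of this note is to combine these ideas at the regularity of Chupin's theorem. Apart from textbook facts, the existence proof uses only maximal regularity for the linear Stokes system.\\[0.3cm]
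{\bf Organization of the paper --}
Sections~\ref{part:model} and~\ref{part:results} contain the equations and the statements. Local existence is proved in Section~\ref{part:local}. Uniqueness and the small data result follow in Sections~\ref{part:unic} and~\ref{part:global}, and Section~\ref{part:conclusion} gathers some comments. Appendix~\ref{part:appendix} shows that two hypotheses left implicit in~\cite{Chupin} cannot be omitted.

\section{Governing equations}\label{part:model}

The unknowns are the velocity $\bu(t,\bx)$, the pressure $P(t,\bx)$, the elastic stress $\btau(t,\bx)$ and the matrix $\bG(s,t,\bx)$. The use of the age $s\geq0$ as a variable is familiar from numerical work~\cite{HPB}. In dimensionless form the equations are
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
& \Re\,(\partial_t\bu+\bu\cdot\nabla\bu)+\nabla P-(1-\omega)\Delta\bu=\div\btau+\bff,\qquad \div\bu=0,\\
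& \btau=\frac{\omega}{\We}\int_0^{+\infty}m(s)\,\mathcal S\big(\bG(s,\cdot,\cdot)\big)\,\mathrm ds,\\
& \partial_t\bG+\frac1{\We}\partial_s\bG+\bu\cdot\nabla\bG=\bG\cdot\nabla\bu .
\end{aligned}
\right.
\end{equation}
We take $\Re>0$, $\We>0$ and $0\leq\omega<1$, so that the solvent viscosity is positive, as the estimates of~\cite{Chupin} also require. With $\bdelta$ the identity matrix, we prescribe
\begin{equation}\label{eq:data}
\bu|_{t=0}=\bu_0,\qquad \bu|_{\partial\Omega}=\bzero,\qquad \bG|_{t=0}=\Gold,\qquad \bG|_{s=0}=\bdelta .
\end{equation}

\section{Main results}\label{part:results}

\subsection{Mathematical framework}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain. Fix $d<p<+\infty$ and $1<r<+\infty$, and put $r'=r/(r-1)$. The norms of $L^q=L^q(\Omega)$ and $W^{k,p}=W^{k,p}(\Omega)$ are written $\|\cdot\|_q$ and $\|\cdot\|_{k,p}$. We use the Sobolev and interpolation inequalities
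\begin{equation}\label{eq:sobolev}
\|a\|_\infty\leq C\|a\|_{1,p},\qquad \|ab\|_{1,p}\leq C\|a\|_{1,p}\|b\|_{1,p},\qquad \|a\|_{1,p}^2\leq C\|a\|_p\|a\|_{2,p},
\end{equation}
and the embedding $H^1_0\subset L^{2p/(p-2)}$, which holds because $p>d$.
\begin{itemize}
\item $H_p$ is the space of divergence-free fields in $L^p$ with zero normal trace, and $A_p$ is the Stokes operator, with domain $D(A_p)=W^{2,p}\cap W^{1,p}_0\cap H_p$. The space $D^r_p$ consists of the $\bv\in H_p$ for which the norm $\|\bv\|_p+\|A_p\mathrm e^{-tA_p}\bv\|_{L^r(\R^+;L^p)}$ is finite.
\item Velocities lie in the reflexive space $\mathscr E(T)=L^r(0,T;D(A_p))\cap W^{1,r}(0,T;H_p)$, with norm
$$\|\bv\|_{\mathscr E(T)}=\|\bv\|_{L^r(0,T;W^{2,p})}+\|\partial_t\bv\|_{L^r(0,T;L^p)}.$$
\item Histories lie in the space $\mathscr G(T)$ of the $\bG\in L^\infty(\R^+\!\times(0,T);W^{1,p})$ such that $\partial_s\bG$ and $\partial_t\bG$ belong to $L^\infty(\R^+;L^r(0,T;L^p))$. These are $L^p$-valued Sobolev functions of $(s,t)$, so they have traces on $\{s=0\}$ and $\{t=0\}$.
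\end{itemize}
All functions below are jointly measurable in their variables. By Pettis' theorem they are then Bochner measurable in the separable spaces where they take their values.\\[0.3cm]
{\bf Assumptions --}
The constitutive functions satisfy:
\begin{itemize}
\item[(A1)] $m\geq0$ is measurable and $\int_0^{+\infty}m=1$;
\item[(A2)] $\mathcal S$ is a $\mathcal C^1$ map from the space of $d\times d$ matrices to itself.
\end{itemize}
The domain is one in which the Stokes system has maximal regularity:
\begin{itemize}
\item[(A0)] For all $T>0$, $\bu_0\in D^r_p$ and $\bg\in L^r(0,T;L^p)$, the problem $\partial_t\bu-\Delta\bu+\nabla P=\bg$, $\bu(0)=\bu_0$ has a unique solution with $\bu\in\mathscr E(T)$ and $\nabla P\in L^r(0,T;L^p)$. It satisfies $\|\bu\|_{\mathscr E(T)}\leq C\big(\|\bu_0\|_{D^r_p}+\|\bg\|_{L^r(0,T;L^p)}\big)$, with $C$ independent of $\bu_0$ and $\bg$.
\end{itemize}
By a theorem of Y.~Giga and H.~Sohr~\cite[Theorem~2.8]{Giga}, (A0) holds in every bounded domain of class $\mathcal C^{2,\mu}$, $0<\mu<1$.

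\subsection{Statements of main results}

\begin{theorem}[local existence]\label{th:local}
Assume {\rm(A0)--(A2)}. Let $T>0$, $\bu_0\in D^r_p$ and $\bff\in L^r(0,T;L^p)$. Let $\Gold\in L^\infty(\R^+;W^{1,p})$ satisfy $\partial_s\Gold\in L^r(\R^+;L^p)$ and $\Gold(0)=\bdelta$. Then, for some $T_\star\in\,]0,T]$, the problem \eqref{eq:system}--\eqref{eq:data} has a strong solution $(\bu,P,\btau,\bG)$ on $[0,T_\star]$ such that
\begin{equation}\label{eq:class}
\begin{array}{ll}
\bu\in L^r(0,T_\star;W^{2,p}), & \partial_t\bu,\ \nabla P\in L^r(0,T_\star;L^p),\\
\btau\in L^\infty(0,T_\star;W^{1,p}), & \partial_t\btau\in L^r(0,T_\star;L^p),\\
\bG\in L^\infty(\R^+\!\times(0,T_\star);W^{1,p}),\quad & \partial_s\bG,\ \partial_t\bG\in L^\infty(\R^+;L^r(0,T_\star;L^p)).
\end{array}
\end{equation}
\end{theorem}

The next two results come from the same estimates.

\begin{theorem}[uniqueness]\label{th:unic}
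Under the same hypotheses, and for any $T_\star\leq T$, there is at most one solution in the class~\eqref{eq:class}, up to adding a function of time to the pressure.
\end{theorem}

\begin{theorem}[global existence with small data]\label{th:global}
Given $T$ and $\Gold$ as above, there exist $\omega_T\in\,]0,1[$ and $\varepsilon>0$ such that Theorem~\ref{th:local} holds with $T_\star=T$ whenever $0\leq\omega<\omega_T$ and $\|\bu_0\|_{D^r_p}+\|\bff\|_{L^r(0,T;L^p)}\leq\varepsilon$.
\end{theorem}

\begin{remark}
Theorems~\ref{th:local} and~\ref{th:global} are Theorems~3.1 and~3.3 of~\cite{Chupin}. We have written out two hypotheses which are not displayed there but on which that proof also rests. The first is {\rm(A0)}, which is quoted there from~\cite{Giga} although the boundary is only said to be Lipschitz. The second is $\Gold(0)=\bdelta$, the agreement of the last two conditions of~\eqref{eq:data} at $s=t=0$. If either one is simply deleted, the statement is false (Appendix~\ref{part:appendix}).
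\end{remark}

\section{Proof of the local existence}\label{part:local}

We work on $[0,T_\star]$, where $T_\star\leq T$ will be chosen in Subsection~\ref{part:fixed}. Constants may depend on $T$, but never on $T_\star$. Given a velocity $\bv\in\mathscr E(T_\star)$, we solve
\begin{equation}\label{eq:transport}
\partial_t\bG+\frac1{\We}\partial_s\bG+\bv\cdot\nabla\bG=\bG\cdot\nabla\bv,\qquad \bG|_{t=0}=\Gold,\qquad\bG|_{s=0}=\bdelta,
\end{equation}
compute the stress, and insert it in the source term of the Stokes problem
\begin{equation}\label{eq:stokes}
\Re\,\partial_t\bu+\nabla P-(1-\omega)\Delta\bu=\bg,\qquad \bu\in\mathscr E(T_\star),\qquad\bu(0)=\bu_0 .
\end{equation}

\subsection{Estimates for the velocity}

After a rescaling of time, (A0) shows that~\eqref{eq:stokes} has a unique solution, with
\begin{equation}\label{eq:maxreg}
\|\bu\|_{\mathscr E(T_\star)}\leq C\big(\|\bu_0\|_{D^r_p}+\|\bg\|_{L^r(0,T_\star;L^p)}\big).
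\end{equation}
Since $\bg$ can be extended by zero, one constant serves for all $T_\star\leq T$. It is also uniform for $0\leq\omega\leq\frac12$.
\par\noindent
Write $|\bv|_{T_\star}=\|\bv\|_{L^{2r}(0,T_\star;W^{1,p})}$. We have $\|\bv(t)\|_p\leq\|\bv(0)\|_p+T_\star^{1/r'}\|\bv\|_{\mathscr E(T_\star)}$, so~\eqref{eq:sobolev} gives
\begin{equation}\label{eq:convection}
\|\bv\cdot\nabla\bv\|_{L^r(0,T_\star;L^p)}\leq C|\bv|_{T_\star}^2,\qquad
|\bv|_{T_\star}^2\leq C\big(\|\bv(0)\|_p+T_\star^{1/r'}\|\bv\|_{\mathscr E(T_\star)}\big)\|\bv\|_{\mathscr E(T_\star)} .
\end{equation}
In particular $\mathscr E(T_\star)$ embeds continuously in the energy space $\mathcal C([0,T_\star];L^2)\cap L^2(0,T_\star;H^1_0)$.

\subsection{A formula for the deformation gradient}

\begin{lemma}\label{lem:G}
For $\bv\in\mathscr E(T_\star)$ with $\|\bv\|_{\mathscr E(T_\star)}\leq R$, the problem~\eqref{eq:transport} has a solution $\bG[\bv]\in\mathscr G(T_\star)$. Its norm in $L^\infty(\R^+\!\times(0,T_\star);W^{1,p})$ is bounded in terms of $R$, $T$, $\Omega$, $p$, $r$ and $\|\Gold\|_{L^\infty(\R^+;W^{1,p})}$.
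\end{lemma}

\proof
In this proof, ``bounded'' means bounded in terms of these quantities.
\par\noindent
Extended by zero, $\bv(t)$ is a divergence-free field on $\R^d$ with Lipschitz constant at most $C\|\bv(t)\|_{2,p}$, which is integrable in time. Its flow $\bX_t$, with $\bX_0=\mathrm{id}$, therefore maps $\Omega$ onto itself and preserves volume, and $\bX_t^{\pm1}$ have bounded Lipschitz constants. Composition with $\bX_t^{\pm1}$ is thus an isometry of $L^p$ and has bounded norm on $W^{1,p}$.
\par\noindent
It follows that $\bB(t)=(\nabla\bv(t))\circ\bX_t$ is bounded in $L^r(0,T_\star;W^{1,p})$. In the Banach algebra of matrices with entries in $W^{1,p}$, solve the linear equations
$$\bM'=\bM\cdot\bB,\qquad \bN'=-\bB\cdot\bN,\qquad \bM(0)=\bN(0)=\bdelta .$$
By Gronwall's lemma $\bM$ and $\bN$ are bounded in $L^\infty(0,T_\star;W^{1,p})$, so $\bM',\bN'\in L^r(0,T_\star;W^{1,p})$. Moreover $(\bM\cdot\bN)'=\bzero$, so $\bN=\bM^{-1}$. Put
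$$\bH(\sigma)=\Gold(-\sigma/\We)\quad\text{for }\sigma\leq0,\qquad\bH(\sigma)=\bM(\sigma)^{-1}\quad\text{for }0\leq\sigma\leq T_\star .$$
This function is bounded in $W^{1,p}$. Its two branches agree at $\sigma=0$, hence $\bH'\in L^r(-\infty,T_\star;L^p)$. We define $\bG=\bG[\bv]$ by
\begin{equation}\label{eq:formula}
\boxed{\ \bG(s,t)\circ\bX_t=\widetilde\bG(s,t):=\bH(t-\We\,s)\cdot\bM(t).\ }
\end{equation}
Then $\bG$ is bounded in $W^{1,p}$ and continuous in $(s,t)$ with values in $L^p$. Clearly $\bG(s,0)=\Gold(s)$ and $\bG(0,t)=\bdelta$. The product rule gives
$$\partial_s\widetilde\bG=-\We\,\bH'(t-\We\,s)\cdot\bM(t),\qquad \partial_t\widetilde\bG=-\frac1{\We}\partial_s\widetilde\bG+\widetilde\bG\cdot\bB .$$
Both derivatives lie in $L^\infty(\R^+;L^r(0,T_\star;L^p))$, since a translation does not increase the $L^r$ norm of~$\bH'$. To return to the Eulerian variables we use
\begin{equation}\label{eq:chain}
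\partial_s\bG=(\partial_s\widetilde\bG)\circ\bX_t^{-1},\qquad\partial_t\bG+\bv\cdot\nabla\bG=(\partial_t\widetilde\bG)\circ\bX_t^{-1}.
\end{equation}
The first identity holds because $\bX_t$ does not depend on $s$. For the second, fix $s$, take $\varphi\in\mathcal C^\infty_c((0,T_\star)\times\Omega)$ and set $\widetilde\varphi(t)=\varphi(t)\circ\bX_t$. Since $\bX_t$ preserves volume,
$$-\iint\bG\,(\partial_t\varphi+\bv\cdot\nabla\varphi)=-\iint\widetilde\bG\,\partial_t\widetilde\varphi=\iint(\partial_t\widetilde\bG)\,\widetilde\varphi=\iint\big((\partial_t\widetilde\bG)\circ\bX_t^{-1}\big)\,\varphi ,$$
which is the second identity because $\div\bv=0$. Equation~\eqref{eq:transport} follows from~\eqref{eq:chain}. So does $\bG\in\mathscr G(T_\star)$, since $\|\bv\cdot\nabla\bG\|_p\leq C\|\bv\|_\infty\in L^r(0,T_\star)$.
\cqfd

\begin{lemma}\label{lem:diff}
Let $\bG_1,\bG_2\in\mathscr G(T_\star)$ solve~\eqref{eq:transport} with velocities $\bv_1,\bv_2\in\mathscr E(T_\star)$, and let $\bw=\bv_1-\bv_2$. For almost every $(s,t)$,
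$$\|(\bG_1-\bG_2)(s,t)\|_2^2\leq C\int_0^t\|\nabla\bw\|_2^2 ,$$
where $C$ depends on the solutions only through bounds for $\bv_1$ in $\mathscr E(T_\star)$ and for $\bG_2$ in $W^{1,p}$. In particular $\bG[\bv]$ is the only solution of~\eqref{eq:transport} in $\mathscr G(T_\star)$.
\end{lemma}

\proof
Restrict $\bG_1-\bG_2$ to the half-line $t-\We\,s=\sigma$, and call the result $\bD(t)$. The difference $\bG_1-\bG_2$ is a Sobolev function of $(s,t)$ with zero traces. Hence, for almost every $\sigma$, the function $\bD$ is absolutely continuous in $L^2$, vanishes at $t=\max(\sigma,0)$, and satisfies
$$\partial_t\bD+\bv_1\cdot\nabla\bD=\bD\cdot\nabla\bv_1+\big(\bG_2\cdot\nabla\bw-\bw\cdot\nabla\bG_2\big).$$
The $L^2$ norm of the bracket is at most $\|\bG_2\|_\infty\|\nabla\bw\|_2+\|\bw\|_{2p/(p-2)}\|\nabla\bG_2\|_p\leq C\|\nabla\bw\|_2$. Multiply by $\bD\in W^{1,p}$ and integrate over $\Omega$. The transport term vanishes, and
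$$\frac{\mathrm d}{\mathrm dt}\|\bD\|_2^2\leq\big(1+2\|\nabla\bv_1\|_\infty\big)\|\bD\|_2^2+C\|\nabla\bw\|_2^2 .$$
Gronwall's lemma concludes the proof.
\cqfd

\subsection{Estimates for the stress tensor}

Let $\btau[\bv]$ be the stress associated with $\bG[\bv]$ by the second line of~\eqref{eq:system}.

\begin{lemma}\label{lem:tau}
If $\bv,\bv_1,\bv_2$ have norm at most $R$ in $\mathscr E(T_\star)$, then $\partial_t\btau[\bv]\in L^r(0,T_\star;L^p)$ and, for almost every $t$,
\begin{equation}\label{eq:tau}
\|\btau[\bv](t)\|_{1,p}\leq C_R\,\omega,\qquad\|(\btau[\bv_1]-\btau[\bv_2])(t)\|_2^2\leq C_R\int_0^t\|\nabla(\bv_1-\bv_2)\|_2^2 .
\end{equation}
The constant $C_R$ does not depend on $\omega$.
\end{lemma}

\proof
By Lemma~\ref{lem:G}, the histories $\bG=\bG[\bv]$ and $\bG_i=\bG[\bv_i]$ take their values in a fixed ball of matrices. On this ball $\mathcal S$ and $\mathcal S'$ are bounded by some $L$. Therefore, pointwise,
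$$|\mathcal S(\bG)|\leq L,\quad|\nabla\mathcal S(\bG)|\leq L|\nabla\bG|,\quad|\partial_t\mathcal S(\bG)|\leq L|\partial_t\bG|,\quad|\mathcal S(\bG_1)-\mathcal S(\bG_2)|\leq L|\bG_1-\bG_2| .$$
Integrate against $m(s)\,\mathrm ds$, and apply Minkowski's inequality and Lemmas~\ref{lem:G} and~\ref{lem:diff}.
\cqfd

\subsection{Proof of Theorem~\ref{th:local}}\label{part:fixed}

For $\bv\in\mathscr E(T_\star)$, put $\bSigma[\bv]=\btau[\bv]-\Re\,\bv\otimes\bv$ and let $\Phi(\bv)$ solve~\eqref{eq:stokes} with $\bg=\bff+\div\bSigma[\bv]$. This source term is in $L^r(0,T_\star;L^p)$ by~\eqref{eq:convection} and~\eqref{eq:tau}. If $\bu=\Phi(\bu)$, then $\bu$, the pressure in~\eqref{eq:stokes}, $\btau[\bu]$ and $\bG[\bu]$ solve \eqref{eq:system}--\eqref{eq:data}, and they satisfy~\eqref{eq:class} by Lemmas~\ref{lem:G} and~\ref{lem:tau}. It remains to find a fixed point.\\[0.3cm]
{\bf Invariant ball --}
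Let $\bu_L\in\mathscr E(T)$ solve~\eqref{eq:stokes} on $[0,T]$ with $\bg=\bff$. For $0<\rho\leq1$, set
$$\mathscr H=\big\{\bu_L+\bz\ ;\ \bz\in\mathscr E(T_\star),\ \bz(0)=\bzero,\ \|\bz\|_{\mathscr E(T_\star)}\leq\rho\big\}.$$
Its elements have norm at most $R=\|\bu_L\|_{\mathscr E(T)}+1$. For $\bv=\bu_L+\bz\in\mathscr H$, the field $\Phi(\bv)-\bu_L$ solves the Stokes problem with zero initial value and source $\div\btau[\bv]-\Re\,\bv\cdot\nabla\bv$. By~\eqref{eq:convection} we have $|\bz|_{T_\star}^2\leq CT_\star^{1/r'}\rho^2$. Hence \eqref{eq:maxreg}, \eqref{eq:convection} and~\eqref{eq:tau} give
\begin{equation}\label{eq:invariance}
\|\Phi(\bv)-\bu_L\|_{\mathscr E(T_\star)}\leq C_0\big(\omega\,T_\star^{1/r}+|\bu_L|_{T_\star}^2+T_\star^{1/r'}\rho^2\big),
\end{equation}
with $C_0$ independent of $T_\star$ and $\rho$. The right side tends to $0$ with $T_\star$, because $\bu_L$ is a fixed element of $L^{2r}(0,T;W^{1,p})$. Taking $\rho=1$ and $T_\star$ small, we obtain $\Phi(\mathscr H)\subset\mathscr H$.\\[0.3cm]
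{\bf Contraction --}
Write $E_{\bw}(t)=\|\bw(t)\|_2^2+\int_0^t\|\nabla\bw\|_2^2$. For $\bv_1,\bv_2\in\mathscr E(T_\star)$, let $\bw=\bv_1-\bv_2$ and $\bU=\Phi(\bv_1)-\Phi(\bv_2)$. Testing the Stokes equation for $\bU$ with $\bU$ gives
$$\frac{\Re}2\frac{\mathrm d}{\mathrm dt}\|\bU\|_2^2+(1-\omega)\|\nabla\bU\|_2^2\leq\|\bSigma[\bv_1]-\bSigma[\bv_2]\|_2\,\|\nabla\bU\|_2,\qquad\bU(0)=\bzero .$$
We use Young's inequality, then~\eqref{eq:tau} and $\|\bv_1\otimes\bv_1-\bv_2\otimes\bv_2\|_2\leq(\|\bv_1\|_\infty+\|\bv_2\|_\infty)\|\bw\|_2$, to get
\begin{equation}\label{eq:volterra}
E_{\bU}(t)\leq\int_0^tb\,E_{\bw},\qquad b=C\big(1+\|\bv_1\|_{1,p}^2+\|\bv_2\|_{1,p}^2\big).
\end{equation}
Here $C$ depends on the $\bv_i$ only through a bound for their norms in $\mathscr E(T_\star)$. By~\eqref{eq:convection}, $b\in L^r(0,T_\star)$, and its norm is at most some $\beta$ for all $\bv_1,\bv_2\in\mathscr H$. For $\lambda>0$, consider the norm defined by $[\bw]^2=\sup_{t\leq T_\star}\mathrm e^{-\lambda t}E_{\bw}(t)$. H\"older's inequality in~\eqref{eq:volterra} yields
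$$[\bU]^2\leq\beta\,(\lambda r')^{-1/r'}\,[\bw]^2 .$$
For large $\lambda$, the map $\Phi$ is therefore a strict contraction of $\mathscr H$.
\par\noindent
Finally, $\mathscr H$ is complete for this norm. Indeed, a Cauchy sequence converges in the energy space. Since $\mathscr H$ is bounded, closed and convex in the reflexive space $\mathscr E(T_\star)$, a subsequence converges weakly to an element of $\mathscr H$, and the two limits coincide. Banach's theorem now provides the fixed point.
\cqfd

\section{Proof of the uniqueness result}\label{part:unic}

Consider two solutions in the class~\eqref{eq:class}. By Lemma~\ref{lem:diff} we have $\bG_i=\bG[\bu_i]$, hence $\btau_i=\btau[\bu_i]$ and $\bu_i=\Phi(\bu_i)$. Inequality~\eqref{eq:volterra} then holds with $\bU=\bw=\bu_1-\bu_2$, and Gronwall's lemma gives $\bu_1=\bu_2$. The histories, the stresses and the pressure gradients agree in turn.
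\cqfd

\section{Proof of the global existence with small data}\label{part:global}

The contraction step did not require $T_\star$ to be small, so it suffices to make $\mathscr H$ invariant with $T_\star=T$. Suppose that $\omega\leq\frac12$ and $\|\bu_0\|_{D^r_p}+\|\bff\|_{L^r(0,T;L^p)}\leq\varepsilon\leq1$. By~\eqref{eq:maxreg} and~\eqref{eq:convection}, the radius $R$ is uniformly bounded and $|\bu_L|_T\leq C\varepsilon$. The right side of~\eqref{eq:invariance} is thus at most $C_1(\omega+\varepsilon^2+\rho^2)$, where $C_1\geq1$ is independent of $\omega$, $\varepsilon$, $\rho$, $\bu_0$ and $\bff$. Choose $\rho=\varepsilon=1/(3C_1)$ and $\omega_T=\rho^2$. For $\omega<\omega_T$ this bound is at most $\rho$.
\cqfd

\section{Conclusion}\label{part:conclusion}

The constitutive law enters the fixed point argument only through the two inequalities~\eqref{eq:tau}. We close with three comments.
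\begin{itemize}
\item The proof is constructive: the iterates $\Phi^n(\bu_L)$ converge geometrically in the energy norm. The memory $m$ is not required to be bounded or monotone, even for uniqueness.
\item Strain measures involving $\bG^{-1}$ are also covered by Theorem~\ref{th:local}. Since $\operatorname{Tr}\bB=0$, we have $\det\bM=1$. By~\eqref{eq:formula}, $\det\Gold=1$ then implies $\det\bG=1$. In that case $\mathcal S$ need only be $\mathcal C^1$ near the set $\{\det=1\}$, as one sees by multiplying it by a cut-off function.
\item The paper~\cite{Chupin} also treats uniqueness in a larger class of weak solutions, and stationary flows. We have not revisited these two results.
\end{itemize}

\appendix

\section{On the two implicit hypotheses}\label{part:appendix}

Nothing in this appendix is used in the proofs above.

\subsection{Compatibility of the history}

Suppose that some $\bG\in\mathscr G(T_\star)$ has the traces~\eqref{eq:data}. For almost every $s<T_\star$, the bounds on $\partial_t\bG$ and on $\partial_s\bG$ give respectively
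$$\|\bG(s,\cdot)-\Gold(s)\|_{L^r(0,s;L^p)}\leq Cs,\qquad\|\bG(s,\cdot)-\bdelta\|_{L^r(0,s;L^p)}\leq Cs .$$
Hence $\|\Gold(s)-\bdelta\|_p\leq Cs^{1/r'}$. The conclusion of Theorem~\ref{th:local} therefore forces $\Gold(0)=\bdelta$.

\subsection{Regularity of the boundary}

The classical corner singularity of the Stokes system shows that a Lipschitz boundary alone is not enough. In polar coordinates, let $\Omega=\{0<\varrho<1,\ |\theta|<\alpha\}\subset\R^2$ with $\alpha=3\pi/4$. The equation $\sin(3\pi\gamma/2)=\gamma$ has a root $\gamma\in\,]\frac12,\frac23[$. The function
$$\psi=\varrho^{1+\gamma}\big[\cos((\gamma-1)\alpha)\cos((\gamma+1)\theta)-\cos((\gamma+1)\alpha)\cos((\gamma-1)\theta)\big]$$
is biharmonic, and it vanishes with its gradient on $\theta=\pm\alpha$. Thus $\Delta\nabla^\perp\psi=\nabla Q$ for some $Q$ homogeneous of degree $\gamma-1$.
\par\noindent
Let $\chi(\varrho)$ be smooth, equal to $1$ near $0$ and to $0$ near $1$, and put $\bw=\nabla^\perp(\chi\psi)\in H^1_0$. Both $-\Delta\bw+\nabla(\chi Q)$ and $\bw\cdot\nabla\bw=O(\varrho^{2\gamma-1})$ are bounded. So $\bu=t\bw$ is a weak solution of the Navier-Stokes equations, that is of the first line of~\eqref{eq:system} with $\omega=0$, for $\bu_0=\bzero$ and a bounded force $\bff$. Weak solutions are unique in dimension two~\cite[Chapter~III, Theorem~3.2]{Temam}, so a strong solution would equal $t\bw$. But $\nabla\bw$ is unbounded, and hence $\bw\notin W^{2,p}$ for $p>2$.

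\end{document}
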